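\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\oE}{\overline{E}{}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ASF}{ASF}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Asymptotic Stretch Factors]{Transcendence and Undecidability of the Asymptotic Stretch Factor of a Virtual Graph Endomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

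\begin{abstract}
Must the asymptotic stretch factor of a virtual endomorphism of a graph be an algebraic number? We show that it need not be, even if the endomorphism is recurrent and expanding: an example on the rose with three petals has asymptotic stretch factor $e/(e-1)$. A second example has transcendental asymptotic $p$-conformal energy for every rational $p\geq1$. Moreover, no algorithm decides whether the asymptotic stretch factor is algebraic, or whether it is less than $1$. Geometrically, the last statement shows that one cannot decide whether the limit space has conformal dimension less than $2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many expanding dynamical systems, among them the hyperbolic postcritically finite rational maps, can be encoded by finite graphs~\cite{N14}. The code is a \emph{virtual endomorphism}, a pair of maps $\pi,\phi:\Gamma_1\to\Gamma_0$ in which $\pi$ is a covering. D.~Thurston~\cite{T16,T19,T20} attached to such a pair its asymptotic energies $\oE^p$, $1\leq p\leq\infty$. These numbers are known to detect
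\begin{itemize}
\item rational maps, by the condition $\oE^2<1$,\\ \strut\hfill -- Thurston~\cite{T20}, for branched covers of the sphere of hyperbolic type,
\item the conformal dimension $q$ of the limit space, which satisfies $\oE^q=1$,\\ \strut\hfill -- Pilgrim--Thurston~\cite{PT}, for recurrent expanding endomorphisms,
\item crochet maps, by the condition $\oE^1=1$,\\ \strut\hfill -- Park~\cite{Pa}, for hyperbolic postcritically finite rational maps.
\end{itemize}
The exponent $2$ also matters in group theory, since a finitely generated contracting self-similar group is amenable if its limit space has conformal dimension less than $2$~\cite{MNZ}. See~\cite{N26} for a recent treatment of conformal dimension in that language.

The square of $\oE^2$ is the \emph{asymptotic stretch factor}. If $\phi_n:\Gamma_n\to\Gamma_0$ denotes the $n$th iterate, then
\begin{equation}\label{eq:asf}
\ASF=\lim_{n\to\infty}\Big(\inf_{\psi\simeq\phi_n}\ \esssup_{y\in\Gamma_0}\sum_{\psi(x)=y}|\psi'(x)|\Big)^{1/n}.
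\end{equation}
It is an analogue of the stretch factor of a pseudo-Anosov map, which is an algebraic integer and can be computed exactly. Thurston has asked whether $\ASF$ is always algebraic, and how it can be computed~\cite{T16,T20}.\footnote{We paraphrase the question. Nothing below depends on its exact wording.}

We answer the first question negatively and show that no algorithm gives exact answers to the second. All the examples in our theorems are recurrent and expanding. From two substitutions on two letters we build a virtual endomorphism of degree $24$ with $\ASF=e/(e-1)$ (Corollary~\ref{cor:e}). From a counter machine we build one for which $\oE^p$ is transcendental for all rational $p\geq1$ at once (Theorem~\ref{th:trans}). The same construction makes it undecidable whether $\ASF$ is algebraic, whether $\ASF<1$, and whether the limit space has conformal dimension less than $2$ (Theorem~\ref{th:undec}). By contrast, for branched covers of the sphere of hyperbolic type the inequality $\ASF<1$ is decidable~\cite{BBY,T20}. Our constructions respect no planar structure. They leave open whether $\ASF$ can be transcendental for a rational map, and they do not treat $p=\infty$.

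The closest earlier work we know is that of Bartholdi and Mitrofanov~\cite{BM}. They simulate counter machines by words in self-similar groups and prove, as did Gillibert~\cite{Gi}, that the order problem for automaton groups is undecidable. We borrow their idea of storing counters in exponents. An energy, however, takes account of all curves at once, and our main task is to make one chosen curve determine it exactly. The result is a renewal equation. Bell, Diller and Jonsson~\cite{BDJ} obtained a transcendental dynamical degree from an equation of the same shape.

\section{Correspondences and their energies}\label{sec:prelim}

For a finite set $S$, let $F_S$ be the free group on $S$. Let $R_S$ be the rose with vertex $*$ and one oriented petal of length $1$ for each $s\in S$. Coverings of $R_S$ carry the lifted metric, and an edge lying over the petal $s$ is called an $s$-edge. All maps between graphs are piecewise linear.

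\begin{definition}
A \emph{correspondence} $V$ from $R_S$ to $R_{S'}$ consists of a finite covering $\pi_V:\Gamma_V\to R_S$, possibly disconnected, and a map $\phi_V:\Gamma_V\to R_{S'}$. The \emph{sum} $V+W$ is the disjoint union. If $W$ goes from $R_{S'}$ to $R_{S''}$, the \emph{product} $VW$ is given by
\begin{gather*}
\Gamma_{VW}=\{(x,y)\in\Gamma_V\times\Gamma_W:\phi_V(x)=\pi_W(y)\},\\
\pi_{VW}(x,y)=\pi_V(x),\qquad \phi_{VW}(x,y)=\phi_W(y).
\end{gather*}
A \emph{virtual endomorphism} is a correspondence from a rose to itself.
\end{definition}

The product is associative and distributes over sums. Since homotopies lift through coverings, it is well defined when the maps $\phi$ are taken up to homotopy, as they will be from now on. The iterates in~\eqref{eq:asf} are the powers $V^n$.

After a homotopy, $\phi_V$ sends every vertex to $*$. Then $V$ is described by finite data: an action $x\mapsto xs$ of $F_S$ on the vertices of $\Gamma_V$, and a \emph{label} $s|_x\in F_{S'}$ on the $s$-edge leaving $x$. For $g\in F_S$ we write $g|_x$ for the product of the labels along the lift of $g$ that starts at $x$. In describing a correspondence, we assume that any letter whose action is not mentioned fixes the vertices, and that any label not mentioned is trivial.

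\begin{definition}
For $1\leq p<\infty$ and a map $\psi$ of metric graphs, put
\[
\Fill_p(\psi)=\esssup_y\sum_{\psi(x)=y}|\psi'(x)|^{p-1}.
\]
For a correspondence $V$, let $\En_p(V)$ be the infimum of $\Fill_p(\psi)$ over all $\psi\simeq\phi_V$, and let $\Lip(V)$ be the infimum of the Lipschitz constants of these maps.
\end{definition}

For all but finitely many $y$, the sum is finite and the derivatives in it are nonzero. For $p=1$ it counts preimages.

\begin{lemma}\label{lem:basic}
Whenever the sum or product is defined, the following hold.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item\label{it:prod} $\En_p(VW)\leq\En_p(V)\En_p(W)$ and $\Lip(VW)\leq\Lip(V)\Lip(W)$.
\item\label{it:sum} $\En_p(V)\leq\En_p(V+W)\leq\En_p(V)+\En_p(W)$, and $\Lip(V+W)$ is the larger of $\Lip(V)$ and $\Lip(W)$.
\item\label{it:low} Fix a petal of the target. If $\Gamma_V$ contains disjoint circles $C_i$ of lengths $m_i$ whose images wind a net $k_i$ times around that petal, then
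\[
\En_p(V)\geq\sum_i|k_i|^pm_i^{1-p}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The projection $\Gamma_{VW}\to\Gamma_W$ is the pullback of $\phi_V$ by a covering, so it has the same derivatives and multiplicities as $\phi_V$. Thus \ref{it:prod} follows from the chain rule, and \ref{it:sum} is immediate.

For \ref{it:low}, take $\psi\simeq\phi_V$ and compose it with the map collapsing the other petals. Call the result $\chi$. Then $\int_{C_i}|\chi'|\geq|k_i|$. Averaging over the petal and using H\"older's inequality, we get
\[
\Fill_p(\psi)\geq\int_{\Gamma_V}|\chi'|^p\geq\sum_i|k_i|^pm_i^{1-p}.\qedhere
\]
\end{proof}

By \ref{it:prod}, a virtual endomorphism has growth rates
\[
\lambda_p(V)=\lim_{n\to\infty}\En_p(V^n)^{1/n}\leq\En_p(V),\qquad
\rho(V)=\lim_{n\to\infty}\Lip(V^n)^{1/n}\leq\Lip(V).
\]
In Thurston's notation, $\oE^p=\lambda_p^{1/p}$, $\oE^\infty=\rho$ and $\ASF=\lambda_2$. We call $V$ \emph{expanding} if $\rho(V)<1$. We call it \emph{recurrent} if $\Gamma_V$ is connected and $\phi_V$ is surjective on fundamental groups. A recurrent expanding $V$ determines an expanding self-covering of a locally connected continuum, its \emph{limit space}, together with a quasisymmetry class of metrics~\cite{PT}. Conformal dimension will always mean the Ahlfors regular conformal dimension of this class.

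\begin{theorem}[{\cite[Theorem A]{PT}}]\label{th:PT}
If $V$ is recurrent and expanding and its limit space has conformal dimension $q$, then $\lambda_q(V)=1$.\footnote{In \cite{PT} the map $\phi$ is assumed to be a contraction. When $\rho(V)<1$ this holds for a representative of some iterate $V^n$, which has the same limit space and satisfies $\lambda_q(V^n)=\lambda_q(V)^n$.}
\end{theorem}

Disconnected correspondences are the easiest to compute with. The next proposition connects them at the price of one extra petal. Its proof is in the appendix.

\begin{proposition}\label{prop:connect}
From a virtual endomorphism $V$ of $R_S$ one can effectively construct a recurrent virtual endomorphism $V^*$ of $R_{S\cup\{t\}}$, of degree $\deg\pi_V+\#S+2$, such that for all $1\leq p<\infty$,
\[
\lambda_p(V)\leq\lambda_p(V^*)\leq\max\{\lambda_p(V),2^{1-p}\},\qquad\rho(V^*)\leq\max\{\rho(V),\tfrac12\}.
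\]
\end{proposition}

\section{When the energy is a sum over substitutions}\label{sec:subst}

In this section every iterate has an energy that can be evaluated exactly. Let $S=\{a,b\}$ and consider the substitutions
\[
f_0:\ a\mapsto a^2,\quad b\mapsto ba^4b,\qquad\qquad f_1:\ a\mapsto ab,\quad b\mapsto ba.
\]
For $f=f_i$, let $G$ be the rose with each petal $s$ subdivided into edges spelling $f(s)$. The words $f(a)$ and $f(b)$ have different first letters and different last letters. Hence at each vertex of $G$, each letter occurs at most once on an outgoing edge and at most once on an incoming edge.

Such a graph can always be completed to a covering~\cite{St}, and we do this symmetrically. Give each vertex $x$ of $G$ two copies $x^+$ and $x^-$. For each $s\in S$, draw the following $s$-edges:
\begin{itemize}
\item $x^+\to y^+$ and $y^-\to x^-$, for each $s$-edge $x\to y$ of $G$;
\item $x^+\to x^-$, if no $s$-edge of $G$ leaves $x$;
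\item $x^-\to x^+$, if no $s$-edge of $G$ enters $x$.
\end{itemize}
Every vertex now has exactly one outgoing and one incoming $s$-edge, so we have a covering of $R_S$. It consists of two copies of $G$ joined by rungs. Let $\phi$ collapse the rungs and send both copies to $G\cong R_S$. This defines a virtual endomorphism $V_i$, of degree $14$ for $i=0$ and $6$ for $i=1$.

The results of this section involve the polylogarithm $\Li_\sigma(x)=\sum_{j\geq1}x^j/j^\sigma$.

\begin{theorem}\label{th:li}
Let $V=V_0+V_1$. Then $\rho(V)\leq\frac12$, and for $1\leq p<\infty$ we have $\lambda_p(V)=2^{2-p}/x_p$, where $x_p\in(0,1)$ is the solution of $\Li_{p-1}(x_p)=1$.
\end{theorem}

\begin{corollary}\label{cor:e}
There is a recurrent expanding virtual endomorphism of degree $24$ of the rose with three petals whose asymptotic stretch factor is the transcendental number $e/(e-1)$.
\end{corollary}

\begin{corollary}\label{cor:dim}
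Its limit space has conformal dimension $1+\sigma$, where $\sigma>1$ is the unique solution of $\Li_\sigma(2^{1-\sigma})=1$.
\end{corollary}

\begin{proof}[Proof of corollaries]
Since $\lambda_p(V)>2^{1-p}$, Proposition~\ref{prop:connect} gives $\lambda_p(V^*)=\lambda_p(V)$ for every $p$. It also shows that $V^*$ is recurrent and expanding, of degree $20+2+2$. Because $\Li_1(x)=-\log(1-x)$, we have $x_2=1-1/e$. Finally, $\lambda_p(V^*)=1$ exactly when $p>2$ and $\Li_{p-1}(2^{2-p})=1$. The left side of this equation is strictly decreasing in $p$, so Theorem~\ref{th:PT} identifies the dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:li}]
For a positive column vector $\alpha=(\alpha_a,\alpha_b)^T$, let $R(\alpha)$ be the rose with these petal lengths, and let $\Gamma_W(\alpha)$ be $\Gamma_W$ with the lifted metric. Say that $W$ has \emph{type} $(k,M)$ if, for every $\alpha$, the map $\phi_W$ is homotopic to a map $\Gamma_W(\alpha)\to R(M\alpha)$ which sends each of $k$ disjoint subgraphs isometrically onto $R(M\alpha)$ and is locally constant elsewhere. By construction, $V_0$ has type $(2,2J)$ and $V_1$ has type $(2,2P)$, where
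\[
J=\begin{pmatrix}1&0\\2&1\end{pmatrix},\qquad P=\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix}.
\]

If $W$ has type $(k,M)$ and $W'$ has type $(k',M')$, then $WW'$ has type $(kk',M'M)$. Indeed, form the product from the given maps $\Gamma_W(\alpha)\to R(M\alpha)$ and $\Gamma_{W'}(M\alpha)\to R(M'M\alpha)$. The part of $\Gamma_{WW'}(\alpha)$ above each of the $k$ subgraphs projects isometrically onto $\Gamma_{W'}(M\alpha)$, and the projection is locally constant elsewhere.

Next, if $W_i$ has type $(k_i,M_i)$ and $\one=(1,1)^T$, then
\begin{equation}\label{eq:types}
\En_p\Big(\sum_iW_i\Big)=\max_{s\in S}\sum_ik_i\,(M_i\one)_s^{1-p}.
\end{equation}
For the upper bound, follow the map to $R(M_i\one)$ by the linear rescaling of each petal to length $1$. For the lower bound, apply Lemma~\ref{lem:basic}\ref{it:low} to the copies of the petal $s$ in the distinguished subgraphs. The same rescaling gives $\Lip(V)\leq\frac12$, since all entries of $2J\one$ and $2P\one$ are at least $2$.

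The iterate $V^n$ is a sum of correspondences of type $(2^n,2^nA)$, one for each word $A$ of length $n$ in $J$ and $P$. Write
\[
A=J^{j_0}\,PJ^{j_1}\cdots PJ^{j_k},\qquad n=j_0+\sum_{i=1}^k(j_i+1).
\]
We have $J^j\one=(1,2j+1)^T$ and $PJ^j\one=(j+1)\one$. Therefore
\[
A\one=(j_1+1)\cdots(j_k+1)\,(1,2j_0+1)^T,
\]
and the maximum in~\eqref{eq:types} is attained at $s=a$. Summing over all words, with $\zeta\geq0$ and $x=2^{2-p}\zeta$, we obtain
\[
\sum_{n=0}^\infty\En_p(V^n)\zeta^n=\Big(\sum_{j=0}^\infty x^j\Big)\sum_{k=0}^\infty\Li_{p-1}(x)^k.
\]
The right side is finite exactly when $x<x_p$. The left side has radius of convergence $1/\lambda_p(V)$.
\end{proof}

\section{Virtual Endomorphisms Driven by a Counter Machine}\label{sec:machine}

For $p=2$, the equation in Theorem~\ref{th:li} happened to involve the logarithm. To reach all rational $p$, and to reach undecidability, we need an equation whose coefficients we can program.

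\subsection{First Returns to a Circle}\label{subsec:return}

Let $O$ be the rose with a single petal $c$. A correspondence from $O$ to $R_S$ is a sum of \emph{curves} $[m;g]$. Here $[m;g]$ denotes the $m$-fold connected covering of $O$, mapped to a loop in the conjugacy class of $g\in F_S$. Multiplication by a correspondence $V$ amounts to lifting curves:
\begin{equation}\label{eq:lift}
[m;g]\,V=\sum_{\omega}\big[\,m\cdot\#\omega\,;\ g^{\#\omega}|_{x_\omega}\big].
\end{equation}
The sum runs over the orbits $\omega$ of $g$ on the vertices of $\Gamma_V$, and $x_\omega$ is any point of $\omega$.

\begin{lemma}\label{lem:circle}
We have $\En_p\big(\sum_i[m_i;c^{k_i}]\big)=\sum_i|k_i|^pm_i^{1-p}$. On correspondences from $O$ to $O$, the function $\En_p$ is additive and multiplicative.
\end{lemma}

\begin{proof}
Maps of constant speed attain the bound in Lemma~\ref{lem:basic}\ref{it:low}. This gives the formula and additivity. By~\eqref{eq:lift}, the product $[m;c^k][m';c^{k'}]$ consists of $\delta=\gcd(k,m')$ copies of $[mm'/\delta;c^{kk'/\delta}]$. Its energy is therefore $|kk'|^p(mm')^{1-p}$.
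\end{proof}

If part of a virtual endomorphism factors through $O$, we can split the iterates at successive visits to $O$ and compare radii of convergence. This method is classical for countable nonnegative matrices~\cite{VJ}, and it is used in~\cite{BR} to evaluate an infimum of Lipschitz constants. Lemma~\ref{lem:circle} makes it available for energies.

\begin{proposition}\label{prop:renewal}
Let $B$ be a virtual endomorphism of $R_S$, let $X$ be a correspondence from $R_S$ to $O$, and let $Y$ be one from $O$ to $R_S$. Put
\[
\Phi_p(\zeta)=\sum_{n=0}^\infty\En_p(YB^nX)\,\zeta^{n+1},\qquad\zeta_p=\sup\{\zeta\geq0:\Phi_p(\zeta)<1\}.
\]
Then $\lambda_p(B+XY)=\max\{\lambda_p(B),1/\zeta_p\}$.
\end{proposition}

\begin{proof}
Write $V=B+XY$ and $\kappa=\En_p(X)\En_p(Y)$. For $\zeta>0$, put $G=\sum_n\En_p(V^n)\zeta^n$ and $H=\sum_n\En_p(B^n)\zeta^n$. The summands of $V^n$ are $B^n$ and the products
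\[
B^{j_0}X\,(YB^{j_1}X)\cdots(YB^{j_{k-1}}X)\,YB^{j_k},\qquad k\geq1,\quad n=k+j_0+\dots+j_k.
\]
Lemma~\ref{lem:basic} therefore gives
\[
H\leq G\leq H+\kappa\,\zeta H^2\sum_{k\geq0}\Phi_p(\zeta)^k.
\]
In $YV^nX$, every summand is a product of factors $YB^jX$. So Lemma~\ref{lem:circle} gives
\[
\sum_{k\geq1}\Phi_p(\zeta)^k=\sum_{n\geq0}\En_p(YV^nX)\,\zeta^{n+1}\leq\kappa\,\zeta G.
\]
Thus $G$ is finite if and only if $H$ is finite and $\Phi_p(\zeta)<1$.
\end{proof}

\subsection{Curves That Compute}\label{subsec:curves}

A \emph{counter machine} has a finite set $Q$ of states, some of them \emph{marked}, and finitely many counters holding nonnegative integers. At each step it reads its state and sees which counters are zero. On this information it either halts, or passes to a new state and adds an integer $\geq-1$ to each counter. It never decreases a counter that is zero.

As in~\cite{Co,Mi}, we store counter values $i_1,i_2,\dots$ in the single number $k=2^{i_1}3^{i_2}\cdots$. Let $D$ be the product of the primes used, and note that $D$ is even. The residue of $k$ modulo $D$ shows which counters are zero. The machine is thus a finite table of \emph{instructions}
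\[
(q,r)\mapsto(q',\mu/\mu'),\qquad q,q'\in Q,\quad r\in\Z/D,
\]
at most one for each pair $(q,r)$. Here $\mu$ and $\mu'$ are positive integers and $\mu'$ divides $\gcd(r,D)$. The instruction sends a configuration $(q,k)$ with $k\equiv r$ to $(q',k\mu/\mu')$, and the machine halts when no instruction applies. Given an initial configuration $(q_0,k_0)$, let $(q_n,k_n)$ be the resulting finite or infinite run, and put
\[
T=\{n\geq0:\ q_n\text{ is defined and marked}\}.
\]

Take the alphabet $S=\{u,v,w,y\}\cup\{z_q:q\in Q\}$ and an integer $K\equiv1\pmod D$, to be chosen later. In particular, $K$ is odd. The \emph{code} of a configuration is the word
\[
g(q,k)=y^{Kk}\,z_q^K\,w^{Kk}\,u.
\]
Call a curve $[m;g]$ \emph{inert} if $g$ can be chosen in one of the two subgroups
\[
\langle\,y,\ w,\ z_q\ (q\in Q)\,\rangle,\qquad\langle\,y,\ w,\ u\,\rangle.
\]
For sums of curves, $A\sim A'$ will mean that $A$ and $A'$ agree after their inert terms are deleted.

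The plan is as follows. A correspondence $U$ carries out one step of the machine on codes, producing only inert curves besides. Its energy may be large. A correspondence $W$ leaves codes unchanged, but its energy tends to zero as $K$ grows, provided $p>1$. Since $U$ does not depend on $K$, the product $UW$ both computes and has small energy. Finally, a correspondence $X$ sends the marked codes to $O$ and ignores inert curves.

\medskip
For each instruction $(q,r)\mapsto(q',\mu/\mu')$, define $U_{q,r}$ on the vertex set $\Z/D$. The letter $y$ acts by $x\mapsto x+1$ and the letter $w$ by $x\mapsto x-1$. The nontrivial labels are
\[
y|_x=y^\mu\ \text{ and }\ w|_x=w^\mu\ \text{ whenever }\mu'\text{ divides }x,\qquad z_q|_r=z_{q'},\qquad u|_0=u.
\]
Let $U$ be the sum of all the $U_{q,r}$. Let $C\geq1$ be an integer at least as large as the total length of all its labels.

\begin{lemma}\label{lem:U}
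We have $\En_p(U)\leq C^p$ and $\Lip(U)\leq C$. If the machine passes from $(q,k)$ to $(q',k')$, then $[m;g(q,k)]\,U\sim[m;g(q',k')]$. If it halts at $(q,k)$, then all terms of $[m;g(q,k)]\,U$ are inert.
\end{lemma}

\begin{proof}
Map each edge along its label at constant speed. The speed and the number of preimages of a generic point are at most $C$, which gives the two bounds.

In any summand $U_{q_1,r}$, the word $g=g(q,k)$ fixes every vertex. If $x\neq0$, then $g|_x$ does not involve $u$, so it gives an inert curve. Starting from $x=0$, the block $z_q^K$ is read at the vertex $Kk\equiv k$. Unless $q_1=q$ and $r\equiv k$, it contributes no label, and $g|_0$ again gives an inert curve.

In the remaining case the block contributes $z_{q'}^K$, and $\mu'$ divides $k$. Among any $Kk$ consecutive residues, exactly $Kk/\mu'$ are multiples of $\mu'$. Hence
\[
g|_0=y^{Kk\mu/\mu'}\,z_{q'}^K\,w^{Kk\mu/\mu'}\,u=g(q',k').\qedhere
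\]
\end{proof}

To define $W$, list the letters $y$, then all the $z_q$, then $w$, as $s_1,\dots,s_\ell$. Put $d=(2\ell+1)K$ and take the vertex set $\{0,\dots,d-1\}$. The letter $u$ acts by $x\mapsto x+1$ modulo $d$. The letter $s_i$ permutes the block
\[
I_i=\{2K(i-1)+j:\ 0\leq j<K\}
\]
cyclically, in increasing order, and fixes the other vertices. The nontrivial labels are $u|_{d-1}=u$ and $s_i|_x=s_i$ for $x=\max I_i$.

\begin{lemma}\label{lem:W}
We have $\En_p(W)\leq3K^{1-p}$ and $\Lip(W)\leq1/K$. For every code $g$, we have $[m;g]\,W=[md;g]$.
\end{lemma}

\begin{proof}
Define a map $\psi:\Gamma_W\to R_S$ as follows. The $u$-cycle, starting from the vertex $0$, traces the unreduced loop
\[
s_1s_1^{-1}\,s_2s_2^{-1}\cdots s_\ell s_\ell^{-1}\,u
\]
at speed $1/K$. The $s_i$-cycle through $I_i$, starting from $\min I_i$, runs once around the petal $s_i$ at speed $1/K$. These two rules agree at the vertices of $I_i$. All remaining edges are loops, and $\psi$ collapses them.

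Drag the image of each vertex $x$ back to $*$ along the image of the $u$-path from $0$ to $x$. This produces exactly the labels of $W$, so $\psi\simeq\phi_W$. A generic point has at most three preimages under $\psi$, and the speed at each is $1/K$. The two bounds follow.

A code has the form $g=s_1^{Kn_1}\cdots s_\ell^{Kn_\ell}u$, so it acts by $x\mapsto x+1$. We have $g|_x=s_i^{n_i}$ for each of the $K$ vertices $x\in I_i$. Also $g|_{d-1}=u$, and $g|_x=1$ at the other vertices. Multiplying these in order gives $g^d|_0=g$.
\end{proof}

Put $B=UW$. In both $U$ and $W$, the labels on $y$-, $w$- and $u$-edges are powers of the same letter. The labels on $z$-edges are $z$-letters or trivial, and those on $v$-edges are trivial. Hence inert curves lift to inert curves, and all lifts of $v$ under $U$ are inert. By induction,
\begin{equation}\label{eq:run}
[m;g(q_0,k_0)]\,B^n\sim[md^n;g(q_n,k_n)]
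\end{equation}
as long as the run lasts. After it ends, all terms are inert.

Finally, let $X=X_0+X_1$ be the following correspondence from $R_S$ to $O$. The summand $X_0$ has one vertex, and its $v$-edge has label $c$. The summand $X_1$ has two vertices $0$ and $1$, which are exchanged by $u$ and by each $z_q$ with $q$ marked. Its nontrivial labels are $u|_0=c$ and $u|_1=c^{-1}$. Clearly $\Lip(X)\leq1$.

\begin{lemma}\label{lem:X}
The energy $\En_p([m;g]X)$ equals $m^{1-p}$ if $g=v$, and $2m^{1-p}$ if $g$ is a code with a marked state. It vanishes for all other codes and for inert curves.
\end{lemma}

\begin{proof}
We use~\eqref{eq:lift} and Lemma~\ref{lem:circle}. The word $v$ contributes only through $X_0$, and the other words in question contribute only through $X_1$.

In $X_1$, a word without $u$ has only trivial labels. If a word involves no marked $z_q$, then its lift from $x$ to $x'$ has label $c^{x'-x}$, so its closed lifts have trivial labels. This covers inert curves and unmarked codes. If $q$ is marked, then $z_q^K$ exchanges the vertices, because $K$ is odd. So $g(q,k)$ fixes both vertices, and its two lifts have labels $c^{-1}$ and $c$.
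\end{proof}

\subsection{The Energy of a Machine}\label{subsec:energy}

Now fix $K\equiv1\pmod D$ with $K\geq6C^2$. Put $g_0=g(q_0,k_0)$ and $h=2|g_0|$, where $|g_0|\geq4$ is the word length. For integers $N\geq1$ and $b\geq2$, define
\[
Y=N\,[b;v]+[h;g_0],\qquad V=B+XY.
\]
All of this can be constructed effectively from the machine, its initial configuration, $N$ and $b$.

\begin{proposition}\label{prop:machine}
The virtual endomorphism $V^*$ is recurrent and satisfies $\rho(V^*)\leq\frac12$. For $1\leq p<\infty$,
\begin{equation}\label{eq:Phi}
\Phi_p(\zeta)=Nb^{1-p}\,\zeta+2h^{1-p}\,\zeta\sum_{n\in T}\big(d^{1-p}\zeta\big)^n,
\end{equation}
and
\begin{equation}\label{eq:sandwich}
1/\zeta_p\ \leq\ \lambda_p(V^*)\ \leq\ \max\big\{1/\zeta_p,\ 3C(6C)^{1-p},\ 2^{1-p}\big\}.
\end{equation}
\end{proposition}

\begin{proof}
Formula~\eqref{eq:Phi} follows from~\eqref{eq:run} and Lemma~\ref{lem:X}. The curves $[b;v]$ contribute only to the term $n=0$. By Lemmas~\ref{lem:U} and~\ref{lem:W},
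\[
\lambda_p(B)\leq\En_p(U)\En_p(W)\leq3C\,(C/K)^{p-1}\leq3C(6C)^{1-p}.
\]
Moreover $\Lip(B)\leq C/K\leq\frac12$, and $\Lip(XY)\leq\max\{1/b,\,|g_0|/h\}\leq\frac12$. Now apply Propositions~\ref{prop:renewal} and~\ref{prop:connect}.
\end{proof}

\subsection{Transcendence and Undecidability}\label{subsec:main}

It remains to choose the machine. We use two classical results.

\begin{theorem}[Mahler, \cite{Ma}]\label{th:mahler}
If $x$ is algebraic and $0<|x|<1$, then $\sum_{j\geq0}x^{2^j}$ is transcendental.
\end{theorem}

\begin{theorem}[Minsky, \cite{Mi}]\label{th:minsky}
There is a counter machine for which no algorithm decides, given an initial configuration, whether the run halts.
\end{theorem}

\begin{example}\label{ex:doubling}
The \emph{doubling machine} has two counters. Its state records which of them is the source, and whether a mark is present. If the source is positive, the machine subtracts $1$ from it, adds $2$ to the other counter, and enters an unmarked state. If the source is zero, the counters first exchange roles. The machine then makes the same transfer and enters a marked state.

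Start in a marked state with $0$ in the source and $2$ in the other counter. Suppose that at time $2^j-1$ the state is marked, with $2^j-1$ in the source and $2$ in the other counter. After $2^j-1$ unmarked steps the two values are $0$ and $2^{j+1}$. One more step gives the situation we supposed, with $j+1$ in place of $j$. So the machine never halts, and $T=\{2^j-1:j\geq0\}$.
\end{example}

\begin{theorem}\label{th:trans}
There is a recurrent expanding virtual endomorphism of a rose whose asymptotic energy $\oE^p$ is transcendental for every rational $p\geq1$.
\end{theorem}

\begin{proof}
Use the doubling machine, with $b=2$ and $N=3C$. By~\eqref{eq:Phi} we have $1/\zeta_p\geq3C\,2^{1-p}$, so~\eqref{eq:sandwich} gives $\lambda_p(V^*)=1/\zeta_p$. The same inequality shows that $x=d^{1-p}\zeta_p$ lies in $(0,1)$. Hence $\Phi_p$ is continuous at $\zeta_p$, and $\Phi_p(\zeta_p)=1$. This equation reads
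\[
3C\,2^{1-p}\zeta_p+2\,(d/h)^{p-1}\sum_{j=0}^\infty x^{2^j}=1.
\]
Suppose that $p$ is rational and $\zeta_p$ is algebraic. Then both $x$ and $\sum_jx^{2^j}$ are algebraic, contrary to Theorem~\ref{th:mahler}. Thus $\oE^p=\zeta_p^{-1/p}$ is transcendental.
\end{proof}

\begin{remark}
Transcendence also occurs in the range $\ASF<1$, to which rational maps belong. Use the doubling machine with $N=3$ and $b=4$. Here $k_0\geq4$, so $h>16$ and $\Phi_2(1)\leq\frac34+\frac4h<1$. By~\eqref{eq:sandwich}, $\ASF=1/\zeta_2\in[\frac34,1)$, and the argument above shows that this number is transcendental.
\end{remark}

\begin{theorem}\label{th:undec}
Each of the following problems is undecidable for recurrent virtual endomorphisms with $\oE^\infty\leq\frac12$, even on a suitable fixed rose.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item\label{it:alg} Is the asymptotic stretch factor algebraic?
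\item\label{it:one} Is the asymptotic stretch factor less than $1$, or is it equal to $1$?
\item\label{it:two} Is the conformal dimension of the limit space less than $2$, or is it equal to $2$?
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal M$ be the machine of Theorem~\ref{th:minsky}. In each case we reduce its halting problem to the stated problem. Only the initial configuration varies, so the rose stays fixed.

For \ref{it:alg}, run $\mathcal M$ and the doubling machine side by side on separate counters. The combined machine halts when $\mathcal M$ does, and it takes its marks from the doubling machine. Choose $b=2$ and $N=3C$. As in Theorem~\ref{th:trans}, $\ASF=1/\zeta_2$ and $\Phi_2(\zeta_2)=1$. If $\mathcal M$ halts, then $\Phi_2$ is a nonconstant polynomial with rational coefficients, and $\ASF$ is algebraic. Otherwise $T=\{2^j-1:j\geq0\}$, and $\ASF$ is transcendental.

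For \ref{it:one} and \ref{it:two}, use $\mathcal M$ with every state marked. Since $h\geq8$ and $d\geq2$, we can choose $N\geq1$ and $b\geq2$ with
\[
\frac Nb=1-\frac{2d}{h(d-1)}.
\]
Then $\Phi_2(1)=1$ if the run is infinite, and $\Phi_2(1)<1$ if it halts. We also use three facts, all visible from~\eqref{eq:Phi} and~\eqref{eq:sandwich}:
\begin{itemize}
\item $\Phi_p(1)$ is strictly decreasing in $p$;
\item for $p>1$, the series $\Phi_p$ has radius of convergence greater than $1$;
\item for $p\geq2$, the last two entries of the maximum in~\eqref{eq:sandwich} are at most $\frac12$.
\end{itemize}

Suppose that the run halts. For every $p\geq2$ we have $\Phi_p(1)<1$, so $\zeta_p>1$ and $\lambda_p(V^*)<1$. In particular $\ASF<1$, and by Theorem~\ref{th:PT} the conformal dimension is less than $2$.

Suppose that the run is infinite. Then $\zeta_2=1$, so $\ASF=1$. For $p>2$ we get $\lambda_p(V^*)<1$ as before. For $p<2$ we have $\Phi_p(1)>1$, so $\zeta_p<1$ and $\lambda_p(V^*)>1$. By Theorem~\ref{th:PT} the conformal dimension equals $2$.
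\end{proof}

\begin{remark}
Theorem~\ref{th:undec} rules out exact evaluation, not numerical approximation. In our examples the series~\eqref{eq:Phi} gives $\ASF$ to any desired accuracy. We do not know whether such approximation is possible for every recurrent expanding virtual endomorphism.
\end{remark}

\section{Appendix}

Here we construct the recurrent virtual endomorphism promised in Section~\ref{sec:prelim}.

\begin{proof}[Proof of Proposition~\ref{prop:connect}]
We may assume that $\phi_V$ sends all vertices to $*$. Choose one vertex in each component of $\Gamma_V$, and call these $x_1,\dots,x_r$. Add two more coverings of $R_S$. The first is a connected covering $\Delta$ with vertices $x_0$ and $x_s$, $s\in S$. The second is a copy $R'$ of $R_S$, with vertex $x'$. Let $t$ permute $x_0,x_1,\dots,x_r,x'$ cyclically and fix all other vertices. The result is a connected covering $\pi^*$ of $R_{S\cup\{t\}}$ of the stated degree.

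Define $\phi^*$ as follows.
\begin{itemize}
\item It agrees with $\phi_V$ on $\Gamma_V$.
\item It collapses $\Delta$ to $*$, and $R'$ to the midpoint of the petal $t$.
\item It maps the $t$-path $x_r\to x'\to x_0$ once around the petal $t$, at speed $\frac12$.
\item It maps the $t$-loop at $x_s$ once around the petal $s$.
\item It collapses all other $t$-edges to $*$.
\end{itemize}
Every generator is the image of a loop based at $x_0$, so $V^*$ is recurrent.

Let $\phi_n:\Gamma_n\to R_{S\cup\{t\}}$ be the map of $(V^*)^n$. The points of $\Gamma_n$ are the tuples $(\xi_1,\dots,\xi_n)$ with $\phi^*(\xi_i)=\pi^*(\xi_{i+1})$. We need two observations.
\begin{enumerate}[label=(\alph*)]
\item\label{it:a} The union of the edges of $\Gamma_n$ lying over $R_S$ consists of $\Gamma_{V^n}$ and of further components on which $\phi_n$ is constant. Indeed, suppose that $\xi_1$ lies over $R_S$ and that $\xi_i$ is the first coordinate outside $\Gamma_V$. Then $\xi_i$ also lies over $R_S$, so it belongs to $\Delta$ or $R'$. Along the whole component, $\phi^*(\xi_i)$ and all later coordinates are then constant.
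\item\label{it:b} A generic point of the petal $t$ has exactly one preimage under $\phi_n$. This preimage lies on a $t$-edge, and the speed there is $2^{-n}$. This is clear for $n=1$ and follows in general by induction.
\end{enumerate}

Take any map homotopic to $\phi_n$, restrict it to $\Gamma_{V^n}$, and collapse the petal $t$. The result is homotopic to $\phi_{V^n}$, and $\Fill_p$ has not increased. Hence $\lambda_p(V)\leq\lambda_p(V^*)$.

For the upper bound, fix $n$ and a map $\psi:\Gamma_{V^n}\to R_S$ homotopic to $\phi_{V^n}$. Under the homotopy, each vertex of $\Gamma_{V^n}$ traces a path in $R_S$, which we may take to be piecewise linear. Assign constant paths to the other vertices of $\Gamma_n$. Define $\Psi\simeq\phi_n$ to equal $\psi$ on $\Gamma_{V^n}$ and $\phi_n$ on the other components in \ref{it:a}. On a $t$-edge, let the first third run backward along the path of the initial vertex. Let the middle third follow $\phi_n$ at triple speed, and let the last third follow the path of the terminal vertex.

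Divide the rose into two parts, $R_S$ and the petal $t$, indexed by $S$ and $t$. For $i,j\in\{S,t\}$, let $A_{ij}$ be the essential supremum, over $y$ in part $j$, of the sum of $|\Psi'(x)|^{p-1}$ over the preimages $x$ of $y$ lying above part $i$. By \ref{it:a} and \ref{it:b},
\[
A_{SS}=\Fill_p(\psi),\qquad A_{St}=0,\qquad A_{tS}<\infty,\qquad A_{tt}=(3\cdot2^{-n})^{p-1}.
\]
By the chain rule, the corresponding matrix for the $k$th iterate of $\Psi$ is bounded entrywise by $A^k$. Since $A$ is triangular, it follows that $\lambda_p(V^*)^n\leq\max\{A_{SS},A_{tt}\}$. Taking the infimum over $\psi$, we obtain
\[
\lambda_p(V^*)^n\leq\max\big\{\En_p(V^n),\ (3\cdot2^{-n})^{p-1}\big\}.
\]
Now take $n$th roots and let $n\to\infty$.

For $\rho$, let $A_{ij}$ instead be the largest speed of $\Psi$ at points that lie above part $i$ and are mapped into part $j$. This matrix is again triangular, and its diagonal entries are the Lipschitz constant of $\psi$ and $3\cdot2^{-n}$. The same argument gives $\rho(V^*)\leq\max\{\rho(V),\frac12\}$.
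\end{proof}

\end{document}
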